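\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Proof of the Tight Bounds\\ for Online Matching on Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bosek, Gutowski, Putra and Zych-Pawlewicz recently proved that $4/7$ is the best competitive ratio for randomized and for fractional matching on forests under edge arrivals, and that a $7/4$-competitive fractional vertex cover can be maintained alongside the fractional matching.
We give a simpler proof of all these results.
A single explicit update rule treats every arriving edge alike, and its analysis consists in checking that three linear inequalities are preserved at each vertex.
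The weights it produces can be rounded as they are, so the randomized algorithm needs no competitive analysis of its own.
The hardness bound follows from one recurrence.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider online matching in the edge arrival model.
The edges of a graph are revealed one by one, and the algorithm decides at once, and for good, whether to add each of them to its matching.
In the fractional version it gives each edge a permanent weight instead.
In the dual problem, fractional vertex cover, it must keep all revealed edges covered by vertex weights that it may raise but never lower.

On general graphs the greedy ratios, $1/2$ for matching and $2$ for vertex cover, cannot be improved by any constant~\cite{GKMSW,TZ}.
Forests allow more.
Bosek, Gutowski, Putra and Zych-Pawlewicz~\cite{BGPZ} determined the optimal matching ratio on forests to be $4/7$, and showed that it cannot be exceeded even on \emph{growing trees}, in which every edge but the first has exactly one new endpoint.

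\paragraph{Our results.}
We give new, self-contained proofs of the three theorems of~\cite{BGPZ}.

\begin{restatable}{theorem}{fractionalthm}\label{thm:fractional}
On forests under edge arrivals, one deterministic online algorithm maintains both a $4/7$-competitive fractional matching and a $7/4$-competitive fractional vertex cover.
\end{restatable}

\begin{restatable}{theorem}{randomizedthm}\label{thm:randomized}
On forests under edge arrivals, some randomized online matching algorithm is $4/7$-competitive in expectation against an oblivious adversary.
\end{restatable}

\begin{restatable}{theorem}{hardnessthm}\label{thm:hardness}
Let $c>4/7$. There is a growing tree of maximum degree four on which every fractional and every randomized online matching algorithm fails to be $c$-competitive.
\end{restatable}

The original proof of Theorem~\ref{thm:fractional} ties the cover weight of a vertex to its load (the total weight of its edges) through a piecewise linear function.
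The weight of an edge is defined implicitly by this function.
The proof solves for it piece by piece and then runs an induction over components, with separate bounds for isolated, leaf and joining edges.
The resulting weights are sometimes too large to be rounded.
For Theorem~\ref{thm:randomized} they are therefore capped, which breaks the cover and calls for a second induction, over all matchings of each component.

Our main step is to divide the cover between the endpoints of a new edge according to a \emph{linear} function of the difference of their loads.
Under this rule, two one-line computations show that the invariant we need is preserved, whatever the type of the edge.
We also give each edge only the weight that the accounting requires.
This weight is always small enough to be rounded, so the cap and the second induction disappear.
For Theorem~\ref{thm:hardness}, a potential function replaces the explicit dual solution of~\cite{BGPZ}.

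\paragraph{Outline.}
Section~\ref{sec:related} reviews earlier work and says what we take from it, and Section~\ref{sec:prelim} fixes the notation.
Theorems~\ref{thm:fractional}, \ref{thm:randomized} and~\ref{thm:hardness} are proved in Sections~\ref{sec:fractional}, \ref{sec:randomized} and~\ref{sec:hardness}, respectively.

\section{Related work}\label{sec:related}

Online matching was introduced by Karp, Vazirani and Vazirani~\cite{KVV} for one-sided vertex arrivals.
For general vertex arrivals, Wang and Wong~\cite{WW} built a fractional matching and a fractional cover together, each certifying the ratio of the other.
For forests under edge arrivals, Buchbinder, Segev and Tkach~\cite{BST} obtained the ratio $5/9$ for matching, and Balig\'acs et al.~\cite{BBD} obtained $11/6$ for vertex cover.

The closest work is of course~\cite{BGPZ}, and our constants come from there.
After a change of units, the three inequalities in Lemma~\ref{lem:load} say that the cover weight of a vertex lies on or above the three sloped pieces of their cover function.
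Our edge weights are the smallest ones that their payment conditions allow, and Lemma~\ref{lem:product} is the counterpart of an estimate they use for the cap.
The tree in Section~\ref{sec:hardness} is theirs, with its last stage omitted.

Independently of~\cite{BGPZ}, Bienkowski~\cite{Bie} reached the slightly weaker ratio $4-\sqrt5\approx1.764$ for fractional vertex cover, and its reciprocal for fractional matching.
He sets the weight of an edge to the increase of the cover, corrected by a credit for the change in the number of components, and bounds the load of a vertex in terms of its cover weight.
Our edge weights and their summation are an instance of this accounting.
The difference lies in the update of the cover: his algorithm has one rule for attaching a leaf and splits the deficit equally on all other edges.

The rounding in Section~\ref{sec:randomized} is due to Jiang and Zhang~\cite{JZ}, who studied forests with free disposal and who already kept a surplus in each tree to pay for merges.
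We prove everything that we use from these papers.

\section{Preliminaries}\label{sec:prelim}

A \emph{fractional matching} gives nonnegative weights to the edges, with total at most $1$ at each vertex.
A \emph{fractional vertex cover} gives weights from $[0,1]$ to the vertices, with total at least $1$ on each edge.
The \emph{value} of either is the sum of its weights.

The input is a forest $G=(V,E)$ with an order $e_1,e_2,\dots$ of its edges, both fixed in advance.
The algorithm initially knows only $V$.
Let $E_t=\{e_1,\dots,e_t\}$ and $G_t=(V,E_t)$, and let $\opt_t$ be the size of a maximum matching of $G_t$.
By K\H{o}nig's theorem, a forest has a matching and a vertex cover of the same size.
Together with weak duality, this shows that every fractional matching of $G_t$ has value at most $\opt_t$ and every fractional vertex cover of $G_t$ has value at least $\opt_t$.

An online algorithm holds a feasible solution for $G_t$ after each arrival $t$.
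Its decision on an edge, or the weight of that edge, is final, and vertex weights never decrease.
A matching algorithm is \emph{$c$-competitive} if its (expected) value is at least $c\cdot\opt_t$ for every $t$.
A cover algorithm is \emph{$c$-competitive} if its value is at most $c\cdot\opt_t$ for every $t$.

\section{Fractional algorithm}\label{sec:fractional}

To keep the constants integral, we measure edge weights in units of $1/14$, so that each vertex has capacity $14$.
A vertex $v$ stores its \emph{load} $m_v$, which is the sum of the weights $x_e$ of its revealed edges, and its \emph{level} $w_v$.
Level $0$ marks an isolated vertex, and levels from $1$ to $9$ encode cover weights from $0$ to $1$.
The solutions maintained by Algorithm~\ref{alg:main} are
\[
\text{the edge weights }\ \frac{x_e}{14}
\qquad\text{and the vertex weights }\ y_v:=\frac{\max\{0,w_v-1\}}{8}.
\]

\begin{algorithm}[H]
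\caption{Fractional matching and vertex cover}\label{alg:main}
$m_v\gets0$ and $w_v\gets0$ for all $v\in V$\;
\ForEach{arriving edge $e=uv$}{
  $x_e\gets\max\{0,\ 9-w_u-w_v\}$\;
  add $x_e$ to both $m_u$ and $m_v$\;
  \If{$w_u+w_v<10$}{
    $z\gets$ the point of $\bigl[\max\{1,w_u\},\ 10-\max\{1,w_v\}\bigr]$ nearest to $5+\frac{m_u-m_v}{3}$\;
    $(w_u,w_v)\gets(z,\ 10-z)$\;
  }
}
\end{algorithm}

Exchanging $u$ and $v$ replaces $z$ by $10-z$, so the rule is symmetric in the two endpoints.
For example, on a star the first three edges get weights $9$, $4$ and $1$, while the level of the center goes to $5$, $8$ and $9$.

We first check the cover, then bound the loads, and finally compare the two values.

\begin{lemma}\label{lem:level}
Algorithm~\ref{alg:main} is well defined and never lowers a level.
After each arrival, isolated vertices have level $0$, all other vertices have level in $[1,9]$, and every revealed edge $uv$ satisfies $w_u+w_v\ge10$.
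\end{lemma}

\begin{proof}
We use induction, so all levels lie in $[0,9]$ when an edge $uv$ arrives.
If $w_u+w_v\ge10$, both levels are already at least $1$ and nothing changes.
Otherwise $\max\{1,w_u\}+\max\{1,w_v\}$ equals one of $2$, $1+w_u$, $1+w_v$, $w_u+w_v$.
Each of these is at most $10$, so the interval defining $z$ is nonempty.
The new levels are at least $\max\{1,w_u\}$ and $\max\{1,w_v\}$, respectively.
They sum to $10$, so neither exceeds $9$.
\end{proof}

The next lemma is the heart of the proof, and it also explains the update rule.
Its three inequalities can be written together as $2m-3w\le\min\{w,\,3,\,10-w\}$.
The right-hand side is the same for two vertices whose levels sum to $10$.
It is therefore natural to make their left-hand sides equal too, and this happens exactly at $z=5+(m_u-m_v)/3$.

\begin{lemma}\label{lem:load}
After each arrival, the load $m$ and the level $w$ of every vertex satisfy
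\begin{equation}\label{eq:invariant}
m\le2w,\qquad 2m\le3w+3,\qquad m\le w+5.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities hold for $m=w=0$, and raising $w$ preserves them.
So consider the arrival of an edge $e=uv$ with $x_e>0$.
By symmetry it suffices to check $u$.
Let $m_u,m_v,w_u,w_v$ be the values before the arrival, and let $a=m_u+x_e$ and $b=m_v+x_e$ be the new loads.
Since $x_e=9-w_u-w_v$, the induction hypothesis gives
\begin{align*}
a+b&=18+(m_u-2w_u)+(m_v-2w_v)\le18,\\
2a+b&=27+(2m_u-3w_u)+(m_v-3w_v)\le30,
\end{align*}
and symmetrically $a+2b\le30$.
With $\tau=5+(a-b)/3$, the bounds $a+2b\le30$, $a+b\le18$ and $2a+b\le30$ rearrange, in this order, to
\[
a\le2\tau,\qquad 2a\le3\tau+3,\qquad a\le\tau+5.
\]
Thus~\eqref{eq:invariant} holds at $u$ if its new level $z$ is at least $\tau$.

If $z<\tau$, then $z$ is the right end of its interval, so
\[
z=10-\max\{1,w_v\}\ge9-w_v=w_u+x_e.
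\]
The level of $u$ has then grown at least as much as its load, which again preserves~\eqref{eq:invariant}.
\end{proof}

We can now prove the first theorem.

\fractionalthm*

\begin{proof}
By Lemma~\ref{lem:level}, the weights $y_v$ lie in $[0,1]$ and never decrease, and every revealed edge $uv$ has $y_u+y_v=(w_u+w_v-2)/8\ge1$.
By Lemmas~\ref{lem:level} and~\ref{lem:load}, $m_v\le w_v+5\le14$, so the weights $x_e/14$ form a fractional matching.

The arrival of $e=uv$ raises the sum of all levels by $\max\{0,10-w_u-w_v\}\le x_e+1$.
Let $n$ be the number of non-isolated vertices of $G_t$.
Each of them has $w_v=8y_v+1$, and $t\le n$ because $G_t$ is a forest.
Hence
\[
\sum_{e\in E_t}x_e\ \ge\ \sum_{v\in V}w_v-t\ =\ 8\sum_{v\in V}y_v+n-t\ \ge\ 8\sum_{v\in V}y_v.
\]
Dividing by $14$ and using the feasibility of both solutions, we get
\[
\opt_t\ \ge\ \sum_{e\in E_t}\frac{x_e}{14}\ \ge\ \frac47\sum_{v\in V}y_v\ \ge\ \frac47\,\opt_t,
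\]
which contains both guarantees.
\end{proof}

\section{Randomized algorithm}\label{sec:randomized}

The randomized algorithm runs Algorithm~\ref{alg:main} unchanged and keeps a matching $M$, initially empty.
Suppose that $e=uv$ arrives, and let $m_u,m_v$ be the loads before the arrival.
If $x_e=0$ or an endpoint of $e$ is already matched, the edge is rejected.
Otherwise it is added to $M$ according to an independent coin with success probability
\[
p_e:=\frac{14\,x_e}{(14-m_u)(14-m_v)}.
\]
The invariant~\eqref{eq:invariant} ensures that this is a probability.

\begin{lemma}\label{lem:product}
If $x_e>0$, then $14\,x_e\le(14-m_u)(14-m_v)$.
\end{lemma}

\begin{proof}
Put $p=\min\{5,m_u/2\}$ and $q=\min\{5,m_v/2\}$.
By~\eqref{eq:invariant}, the levels before the arrival satisfy $w_u\ge m_u-p$ and $w_v\ge m_v-q$.
From $(5-p)(5-q)\ge0$ we get $p+q\le5+pq/5\le5+m_um_v/20$.
Therefore
\[
x_e=9-w_u-w_v\ \le\ 14-m_u-m_v+\frac{m_um_v}{20}\ \le\ \frac{(14-m_u)(14-m_v)}{14}.\qedhere
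\]
\end{proof}

\randomizedthm*

\begin{proof}
We show by induction that each edge $e=uv$ enters $M$ with probability $x_e/14$.
This is clear if $x_e=0$, so let $x_e>0$.
As $M$ is a matching, the induction hypothesis implies that $u$ and $v$ are matched before the arrival with probabilities $m_u/14$ and $m_v/14$.
At that time they lie in different components, since $G$ is a forest.
All weights and loads are deterministic, so the part of $M$ inside a component depends only on the coins of that component's edges.
The two events are thus independent, and $e$ is accepted with probability
\[
\Bigl(1-\frac{m_u}{14}\Bigr)\Bigl(1-\frac{m_v}{14}\Bigr)\,p_e=\frac{x_e}{14}.
\]
After $t$ arrivals we therefore have $\E|M|=\sum_{e\in E_t}x_e/14\ge\frac47\,\opt_t$, by the proof of Theorem~\ref{thm:fractional}.
\end{proof}

\section{Hardness for fractional matching}\label{sec:hardness}

In this section weights are unscaled, so every vertex has capacity $1$.
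Following~\cite{BGPZ}, we grow trees $T_0\subset T_1\subset\cdots$, each with a set $A_\ell$ of \emph{active} vertices.
The tree $T_0$ is a single edge with both endpoints active.
We obtain $T_{\ell+1}$ from $T_\ell$ in two stages, presenting the edges of a stage in any fixed order.
\begin{enumerate}
\item Attach a new leaf $v'$ to every $v\in A_\ell$. Call the resulting tree $T_\ell'$.
\item For every $v\in A_\ell$, attach a new leaf $d_v$ to $v$ and a new leaf $v''$ to $v'$.
\end{enumerate}
The new active set is $A_{\ell+1}=\{v',v'':v\in A_\ell\}$, so $|A_{\ell+1}|=2|A_\ell|$.
Each active vertex starts with degree at most two and gains exactly two more edges, and each $d_v$ remains a leaf.
For $L\ge2$, the tree $T_L$ is thus a growing tree of maximum degree four.

All these trees have perfect matchings.
Indeed, the edges $vd_v$ presented so far match $T_\ell-A_\ell$ perfectly.
Adding the edges $vv'$ for $v\in A_\ell$ gives a perfect matching of $T'_\ell$, and adding the edges $vd_v$ and $v'v''$ instead gives one of $T_{\ell+1}$.
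So the first stage raises the optimum by $|A_\ell|/2$, and the two stages together raise it by $3|A_\ell|/2$.

\begin{lemma}\label{lem:hard}
Let $c>0$, and suppose that a fractional matching of $T_L$ has value at least $c\cdot\opt_t$ on every prefix $E_t$.
Then $c+L(7c-4)/4\le1$.
\end{lemma}

\begin{proof}
Let $S_\ell\ge0$ be the amount by which the value on $T_\ell$ exceeds $c$ times the optimum of $T_\ell$.
Let $\Lambda_\ell$ be the total load of the vertices of $A_\ell$ in $T_\ell$.
We track the potential
\[
\Phi_\ell:=\Lambda_\ell-2S_\ell.
\]
Fix $\ell<L$ and write $n=|A_\ell|$.
Let $X$, $D$ and $Z$ be the total weights of the edges $vv'$, $vd_v$ and $v'v''$, respectively, over all $v\in A_\ell$.
Then
\[
\Lambda_{\ell+1}=X+2Z
\qquad\text{and}\qquad
S_{\ell+1}=S_\ell+X+D+Z-\tfrac32cn.
\]
The guarantee on $T'_\ell$ gives $X\ge\frac12cn-S_\ell$, and the capacities of the vertices of $A_\ell$ give $X+D\le n-\Lambda_\ell$.
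Hence
\begin{align*}
\Phi_{\ell+1}&=X-2(X+D)-2S_\ell+3cn\\
&\ge2\Lambda_\ell-3S_\ell+\tfrac12(7c-4)n
\ \ge\ 2\Phi_\ell+\tfrac12(7c-4)n,
\end{align*}
where the last step uses $S_\ell\ge0$.
Dividing by $|A_{\ell+1}|=2n$ shows that $\Phi_\ell/|A_\ell|$ grows by at least $(7c-4)/4$ from each $\ell$ to the next.
If the first edge has weight $x$, then $\Phi_0=2x-2(x-c)=2c$, so this ratio starts at $c$.
It ends at no more than $1$, because $\Phi_L\le\Lambda_L\le|A_L|$.
\end{proof}

\hardnessthm*

\begin{proof}
Choose $L\ge2$ with $c+L(7c-4)/4>1$.
By Lemma~\ref{lem:hard}, no fractional algorithm is $c$-competitive on $T_L$.
For a randomized algorithm, the probabilities of accepting the edges form a fractional matching whose value on each prefix is the expected size of the algorithm's matching.
The lemma therefore rules out such algorithms as well.
\end{proof}

\paragraph{Incremental matching.}
Lemma~\ref{lem:hard} is a statement about one fixed assignment of weights.
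It therefore also recovers the observation of~\cite{BGPZ} that knowing the whole input in advance does not help to beat $4/7$.

\begin{thebibliography}{9}

\bibitem{BBD}
J.~Balig\'acs, B.~Bosek, Y.~Disser, A.~E.~Feldmann, G.~Gutowski, K.~K\k{e}pi\'nska, P.~Putra, and A.~Zych-Pawlewicz.
Online and incremental fractional vertex cover on trees.
In \emph{ESA 2026}, LIPIcs 388, 158:1--158:15. arXiv:2608.24630.

\bibitem{Bie}
M.~Bienkowski.
A 1.764-competitive algorithm for online fractional vertex cover on forests.
arXiv:2611.12237, 2026.

\bibitem{BGPZ}
B.~Bosek, G.~Gutowski, P.~Putra, and A.~Zych-Pawlewicz.
Tight competitive bounds for online matching on forests.
arXiv:2611.12210, 2026.

\bibitem{BST}
N.~Buchbinder, D.~Segev, and Y.~Tkach.
Online algorithms for maximum cardinality matching with edge arrivals.
\emph{Algorithmica}, 81(5):1781--1799, 2019.

\bibitem{GKMSW}
B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc.
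Online matching with general arrivals.
In \emph{FOCS 2019}, 26--37.

\bibitem{JZ}
T.~Jiang and Y.~Zhang.
Edge arrival online matching: The power of free disposal on acyclic graphs.
In \emph{WINE 2024}, LNCS 15534, 591--608. arXiv:2410.21727.

\bibitem{KVV}
R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC 1990}, 352--358.

\bibitem{TZ}
Z.~G.~Tang and Y.~Zhang.
A tight bound on online vertex cover under edge arrivals.
arXiv:2608.04994, 2026.

\bibitem{WW}
Y.~Wang and S.~C.~Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm.
In \emph{ICALP 2015}, LNCS 9134, 1070--1081.

\end{thebibliography}
\end{document}
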